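\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ngl}{O(N^{-\infty})}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Perpetual mixing for SVGD with the Gaussian kernel]{Perpetual mixing for the continuous Stein variational gradient descent method with the Gaussian kernel and strongly log-concave targets}
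\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stein Variational Gradient Descent is usually run with the Gaussian kernel. For this kernel the mean field equation converges weakly to the target, and it has been an open problem whether the Kullback-Leibler divergence, which the method is designed to minimize, tends to zero. We show that it need not. For every width of the kernel and every $d\geq 60$, we construct a strongly log-concave target on $\R^d$, arbitrarily close to the standard Gaussian, and a smooth solution that keeps all but an arbitrarily small fraction of its divergence forever. The solution can start arbitrarily close to the target in any $C^m$ norm, or it can stay almost mutually singular with it. Tiny ripples of the potential drive a flow that mixes the density faster than the kernel can resolve it. The proof combines approximation by conjugation with a quadratically convergent iteration.
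\end{abstract}

\keywords{Stein variational gradient descent; Gaussian kernel; Mean-field equation; Kullback-Leibler divergence; Mixing; Stein-log-Sobolev inequality}
\subjclass{35Q62, 35B40, 35Q49, 37A25, 62-08}
\maketitle

\section{Introduction}

A basic task in Bayesian inference is to sample from a density $\rho_\infty=e^{-V}/Z$ on $\R^d$ whose normalization $Z$ is unknown. Stein Variational Gradient Descent (SVGD), proposed by Liu and Wang \cite{LW}, does this deterministically. It moves a cloud of particles along the vector field that decreases the Kullback-Leibler divergence $\KL(\rho\|\rho_\infty)=\int\rho\ln(\rho/\rho_\infty)$ most quickly within a reproducing kernel Hilbert space. For a kernel $k(x-y)$, its mean field limit \cite{Liu,LLN} is
\begin{equation}\label{eq:svgd}
\partial_t\rho=\dive\big(\rho\;k*(\nabla\rho+\rho\nabla V)\big).\tag{MF SVGD}
\end{equation}
Solutions satisfy $\partial_t\KL(\rho_t\|\rho_\infty)=-\mathbb D^2(\rho_t\|\rho_\infty)$, where
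\[
\mathbb D^2(\rho\|\rho_\infty)=\int_{\R^d}(\nabla\rho+\rho\nabla V)\cdot k*(\nabla\rho+\rho\nabla V)\dd x
\]
is the Stein-Fisher information. The kernel used in \cite{LW}, and the default choice since then, is the Gaussian
\begin{equation}\label{eq:gauss}
k(x)=e^{-|x|^2/(2\sigma^2)},\qquad\sigma>0.
\end{equation}

For this kernel the dissipation identity yields weak convergence $\rho_t\rightharpoonup\rho_\infty$ and a rate $O(1/t)$ for time averages of $\mathbb D^2$, in continuous and in discrete time \cite{Liu,LLN,Korba,SSR,LGLN}. Related estimates for finitely many particles are proved in \cite{SM,BBG,BBK}. All of these results concern weak topologies.

Convergence of the divergence itself is harder to obtain. Duncan, N\"usken and Szpruch \cite{DNS} identified the Stein-log-Sobolev inequality $\lambda\KL\leq\mathbb D^2$ as a sufficient condition and found obstructions to it for regular kernels. Carrillo, Skrzeczkowski and Warnett \cite{CSW} proved the inequality, and exponential decay of $\KL$, for exponentially weighted kernels whose Fourier transform decays quadratically; see also \cite{CSW2}. They also showed that it fails for smoother kernels. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} then showed that the flow can converge strongly without the inequality: for Riesz kernels of any order on the torus, smooth data close to a smooth target converge at a polynomial rate. A rate for $\KL$ under additional technical hypotheses is given in \cite{FF}.

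One would therefore expect that the Gaussian kernel also drives $\KL$ to zero, although slowly, at least if the target is smooth and strongly log-concave and the initial density is close to it. We prove that this is false.

\subsection{Main results}

Let $\gamma$ denote the standard Gaussian density on $\R^d$.

\begin{thm}[failure of strong convergence]\label{thm:main}
Let $d\geq60$ and let $k$ be the Gaussian kernel \eqref{eq:gauss} with any $\sigma>0$. Let $m\in\mathbb N$ and $\delta\in(0,1)$. There exist a Schwartz function $W$ with $\|W\|_{C^m}\leq\delta$, such that $\rho_\infty=\gamma e^{-W}$ is a probability density, and a smooth curve of probability densities $(\rho_t)_{t\geq0}$ solving \eqref{eq:svgd} with $V=\frac12|x|^2+W$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\rho_0/\rho_\infty-1$ is a Schwartz function, and $C^{-1}\leq\rho_t/\rho_\infty\leq C$ for a constant $C$ and all $t\geq0$.
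\item $\rho_t\rightharpoonup\rho_\infty$ weakly as $t\to\infty$.
\item For all $t\geq0$,
\begin{align*}
\KL(\rho_t\|\rho_\infty)&\geq(1-\delta)\,\KL(\rho_0\|\rho_\infty)>0,\\
\|\rho_t-\rho_\infty\|_{L^1}&\geq(1-\delta)\,\|\rho_0-\rho_\infty\|_{L^1}.
\end{align*}
\end{enumerate}
In addition, either one of the following can be arranged:
\begin{enumerate}[label=(\Alph*)]
\item $\|\rho_0/\rho_\infty-1\|_{C^m}\leq\delta$;
\item $\|\rho_t-\rho_\infty\|_{L^1}\geq2-\delta$ for all $t\geq0$.
\end{enumerate}
\end{thm}

\begin{rem}
Some consequences and limitations should be noted.
\begin{itemize}
\item The Hessian of $V$ can be as close to the identity as we like. The target then satisfies the classical log-Sobolev inequality, so the Langevin dynamics converges exponentially fast from the same datum. The well-posedness theory of \cite{LLN} applies to our data.
\item By (A), the equilibrium is not locally attracting in $\KL$ or in $L^1$ for $C^m$-small perturbations. The radius of a neighbourhood of strong convergence, as found in \cite{CCCF} for Riesz kernels, cannot be bounded below in terms of finitely many derivatives of the data.
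\item Since $\mathbb D^2$ is integrable in time, no inequality $\phi(\KL)\leq\mathbb D^2$ with $\phi$ positive and increasing holds even along this one trajectory.
\item The target is built together with the solution. We do not settle the question for an exactly Gaussian target, or for $d<60$. The number $60$ comes from a counting argument that we have not optimized.
\end{itemize}
\end{rem}

Let us describe the mechanism. After a change of time, our solution is transported by a differential rotation. This flow preserves $\rho_\infty$ almost exactly and sends $\rho_t/\rho_\infty-1$ to frequencies that the kernel does not see. The difficulty is to make \eqref{eq:svgd} generate this flow. We use the term $\rho\nabla V$: a fine ripple of $V$, paired with a fine pattern in $\rho$, exerts a force with a prescribed slowly varying part.

The flow has to slow down, and so every ripple eventually becomes visible to the kernel. Before this happens, its partner pattern must have been mixed away, and the flow must have been changed so that it preserves the ripple. We do this by the approximation by conjugation method of Anosov and Katok \cite{AK}. The price is an error that is quadratic in the size of the ripple, and we cancel it with finer ripples. Cancelling errors by products of oscillations, and mollifying to avoid a loss of derivatives, are ideas that go back to Nash \cite{Nash1,Nash2}; see also \cite{DS}.

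\subsection{Structure of the paper}
Section \ref{sec:not} fixes notation. Section \ref{sec:model} describes the kernel and the model flow. In Section \ref{sec:approx} we define approximate solutions and deduce Theorem \ref{thm:main} from an inductive step, which is proved in Section \ref{sec:step}. Appendices \ref{app:kernel} and \ref{app:quad} contain the estimates on the Gaussian kernel and a quadrature lemma.

\section{Preliminaries and Notation}\label{sec:not}

\step{The force.} For $\rho=\gamma f$ and $V=\frac12|x|^2+W$, put
\[
F:=\nabla f+f\nabla W,\qquad \K g:=k*(\gamma g).
\]
Then \eqref{eq:svgd} is the continuity equation with velocity $-\K F$. We call $F$ the force. If $\rho=X_\#(\gamma(1+U))$ for a diffeomorphism $X$, then for every test field $\vp$
\begin{equation}\label{eq:weak}
\int F\cdot\vp\dd x=-\int(1+U)\Psi\dd x,\qquad\Psi:=\frac{\gamma}{\gamma\circ X}\,(\dive\vp-\nabla W\cdot\vp)\circ X.
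\end{equation}

\step{Coordinates and symmetries.} Write $x=(x^0,\dots,x^7)$, where $x^0\in\R^2$, the blocks $x^1,x^2\in\R^4$ are quaternions, $x^3,\dots,x^6\in\mathbb C$, and $x^7\in\R^{d-18}$. Let $(r,y)$ be the polar coordinates of $x^0$, and let $x'=(x^1,\dots,x^7)$. The group $\mathbb G=S^3\times S^3\times\mathbb T^4$ acts on $x^1,\dots,x^6$ by left multiplication. We put
\begin{gather*}
z(x):=(x^i/|x^i|)_{1\leq i\leq6}\in\mathbb G,\\
\G(s):=\{|x|\leq s,\ |x^i|\geq1/s\text{ for }0\leq i\leq6\}.
\end{gather*}
Let $\Gamma$ be the group of sign changes $x^i\mapsto\pm x^i$, $0\leq i\leq6$. All functions that we construct are $\Gamma$-invariant, and all maps and vector fields are $\Gamma$-equivariant. The $i$-th block of an equivariant field vanishes on $\{x^i=0\}$. Hence an equivariant map that is close to the identity, together with its derivatives, changes $\ln|x^i|$, $y$ and $z$ only slightly, uniformly up to the sets $\{x^i=0\}$. The same holds for derivatives of these quantities along rotations.

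\step{Scales.} Let $\kappa=10^{-4}$ and let $N_0$ be large. For even $n$ and all $j$ we set
\begin{gather*}
N_{n+1}=N_n^{1.7},\qquad N_{n+2}=N_n^{1.8},\\
R_j=N_j^{1.01},\qquad L_j=N_j^{1.02},\qquad\Omega_j=N_j^{1.03},\qquad s_j=N_j^3.
\end{gather*}
At level $n$ we abbreviate $N=N_n$ and $\Omega=\Omega_n$. We use two exponents, $p'\geq100$ and $p$. We choose $p'$ first, then $p$ large, and then $N_0$ large. Constants never depend on $n$ or $N_0$. The exponents $C$ in $N^C$ do not depend on $p$ or $p'$ either. A quantity is \emph{negligible}, or $\ngl$, if it is $O(N^{-K})$ for every $K$. For velocity fields and differences of flow maps, this refers to every Schwartz seminorm.

\step{Frequencies.} Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $P_L$ be the Fourier multiplier with symbol $\chi(|\xi|/L-1)$. \emph{Mollifying at frequency $L$ with range $s$} means convolving, in the variables concerned, with the kernel of $P_L$ smoothly truncated at distance $s$.

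We say that $g$ \emph{has frequency $B$} in some variables if $|\partial^lg|\leq C_lN^CB^l$ for all $l\geq0$, with $C$ independent of $l$. The following facts follow from the Landau-Kolmogorov inequalities, Taylor's formula and the chain rule.
\begin{itemize}
\item If also $|g|\leq S$, where $S\geq N^{-K}$ for a fixed $K$, then $|\partial^lg|\leq N^{o(1)}SB^l$ for each $l$. In particular, a negligible function of frequency $N^C$ has negligible derivatives.
\item Mollifying $g$ at a frequency $L\geq N^cB$ with range $s\geq N^c/L$, where $c>0$, changes it negligibly.
\item If a map $Z$ has frequency $B'$, then $g\circ Z$ has frequency $B'+B\operatorname{Lip}Z$.
\end{itemize}

\section{The Kernel and the Model Flow}\label{sec:model}

\subsection{What the kernel sees}
We will run the flow at a very small speed $a$. The first two parts of the next lemma say that forces which are far away, or which oscillate quickly, are invisible even on this scale. The third says that any moderately oscillating velocity is produced by a tiny force. The proof is in Appendix \ref{app:kernel}.

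\begin{lem}\label{lem:kernel}
There are $\lambda\in(0,1)$ and $c>0$ such that the following holds for large $R$, with $a=e^{-\lambda R^2/2}$ and any Schwartz seminorm $[\,\cdot\,]$.
\begin{enumerate}[label=(K\arabic*)]
\item If $g=0$ on the ball $B_{R-7}$, then $[a^{-1}\K g]\lesssim e^{-2cR^2}\sup_x\|g\|_{L^1(x+B_1)}$.
\item If $\hat g=0$ on $B_L$ and $L\geq R^{1.001}$, then $[a^{-1}\K g]\lesssim e^{-2cL^2}\|g\|_{L^\infty}$.
\item There is a linear map $\mathcal T_R$, commuting with $\Gamma$, with this property. If $\beta$ is supported in $B_{R+3}$ and $|\nabla^l\beta|\leq C_lR^{C+0.995l}$ for all $l$, then
\[
[\K\mathcal T_R\beta-\beta]=O(R^{-\infty}),\qquad\|a\mathcal T_R\beta\|_{C^l}\lesssim e^{-2cR^2}\quad\text{for all }l.
\]
\end{enumerate}
\end{lem}

\subsection{The model flow}
We use a time variable $\tau\geq s_0$. Let $R(\tau)$ be smooth and nondecreasing, equal to $R_0$ on $[s_0,s_1]$ and to $R_j$ on $[s_j+1,s_{j+1}]$, with derivatives $O(R_j)$ on $[s_j,s_j+1]$. Note that $\tau\leq R(\tau)^6$. The speed is
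\[
a(\tau):=e^{-\lambda R(\tau)^2/2}.
\]
A point $x$ is \emph{active} at time $\tau$ if $|x|\leq R(\tau)$. We write $\tau(x)$ for the first such time.

For $j\geq1$ we call $[s_j-2,s_j+3]$ the $j$-th \emph{window}. Let $A(\tau)$ have bounded derivatives, with $A(s_0)=s_0$, $0\leq A'\leq1$, $A'=1$ outside the windows, and $A'=0$ on each $[s_j-1,s_j+2]$. Let $e_j$ be the imaginary quaternion $\mathbf i\cos(1/j)+\mathbf j\sin(1/j)$, acting on the block $x^1$ if $j$ is odd and on $x^2$ if $j$ is even. Let $\hh_j$ be the compact group generated by $\Gamma$ and the circle $\exp(\R e_j)$. Put $\omega=(1,2^{1/3},2^{2/3})$. The pair $(2^{1/3},2^{2/3})$ is badly approximable \cite{Sch}, so
\begin{equation}\label{eq:dioph}
\dist(s\omega,\pi\mathbb Z^3)\gtrsim\min(s,s^{-1/2})\qquad\text{for }s>0.
\end{equation}

The \emph{clock} is the following path $\mathsf C(\tau)\in\mathbb G$. Its four angles in $\mathbb T^4$ are $(A\omega,-1/\ln A)$, three fast ones and a slow one. Its component in $S^3\times S^3$ moves with generator $(1-A')e_j/10$ in the $j$-th window, and rests outside the windows. The model field is
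\[
m_\tau(x):=\chi(|x|-R(\tau))\Big(\frac{A'(\tau)}{1+r^2}\,\partial_y+\mathsf C'(\tau)\mathsf C(\tau)^{-1}x\Big).
\]
Let $M_\tau$ be its flow, normalized so that at active points
\[
M_\tau(r,y,x')=\Big(r,\ y+\frac{A(\tau)}{1+r^2},\ \mathsf C(\tau)x'\Big).
\]
At any point, $M_\tau$ acts as a rotation in $y$ composed with an element $\mathsf C(\tau,|x|)\in\mathbb G$. It preserves $\gamma$ and all the $|x^i|$, and it commutes with rotations in $y$. Its derivatives of order $l$ are $O((\tau+|x|)^{Cl})$.

The rotation in $y$ does the mixing.

\begin{lem}[mixing]\label{lem:mix}
Let $u$ and $\Psi$ have frequency $B\geq N$. Let $u$ be supported in $\G(N^{2\kappa})$ and have mean zero in $y$. If $R(\tau)\geq N^{2\kappa}$ and $\tau\geq N^{0.05}B$, then $\int u\,\Psi\circ M_\tau\dd x$ is negligible.
\end{lem}

\begin{proof}
Expand in Fourier series in $y$. Only the modes $l\neq0$ contribute. They carry the phase $lA(\tau)/(1+r^2)$, whose derivative in $r$ has size at least $c\tau N^{-6\kappa}$. Each integration by parts in $r$ gains a factor $N^{-0.04}$.
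\end{proof}

The clock ensures that a trajectory never comes back too close to itself, even modulo the two circles that are used next. This will let us prescribe $\nabla W$ along it.

\begin{lem}[separation]\label{lem:clock}
Let $i\in\{n+1,n+2\}$, $z_\tau=z(M_\tau x)$ and $\tau(x)\leq\tau'\leq s_n+6$.
\begin{enumerate}[label=(S\arabic*)]
\item The projection of $z_\tau$ to $\hh_i\backslash\mathbb G$ has speed $\gtrsim A'(\tau')+1/\ln\tau'$ at time $\tau'$.
\item If $\tau\geq\tau(x)$, then $\dist(z_\tau,\hh_iz_{\tau'})\gtrsim\min(\tau,\tau')^{-1/2}\min(1,|\tau-\tau'|)$.
\item If $\tau<\tau(x)$ and $R(\tau')\geq|x|+\frac12$, then $\dist(z_\tau,\hh_iz_{\tau'})\gtrsim|x|^{-24}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\leq n$, a rotation along $e_j$ by an angle $\phi\leq1/2$ moves every point of $\hh_i\backslash\mathbb G$ by $\gtrsim\phi/j^2\gtrsim\phi/\ln s_j$. Together with \eqref{eq:dioph}, this gives (S1), and (S2) for $|\tau-\tau'|\leq10$. If the two times are further apart but within a factor $2$ of each other, (S2) follows from \eqref{eq:dioph}. Otherwise the slow angles differ by $\gtrsim\ln^{-2}\min(\tau,\tau')$.

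In (S3), the time $T:=\tau(x)$ lies in some $[s_j,s_j+1]$ with $j\leq n$. We have $T\leq|x|^6$ and $\tau'-T\gtrsim1/T$. Let $I=\int_\tau^{\tau'}\chi(|x|-R)A'$. If $I\geq T^{-2}$, the slow angles differ by $\gtrsim T^{-4}$. If $I<T^{-2}$, then $\tau'\leq s_j+4$. In that case the earlier windows contribute a rotation of size $O(I)$, because $\chi(|x|-R)$ is nondecreasing in time and each window is followed by a longer interval where $A'=1$. The $j$-th window contributes a rotation along $e_j$ by an angle between $c/T$ and $1/2$. So the distance is $\gtrsim1/(T\ln T)$.
\end{proof}

\section{Approximate Solutions}\label{sec:approx}

We look for a potential and a velocity $b$ such that the force of the transported density satisfies $ab=-\K F$. In this section we say what it means to solve this equation approximately, and we pass to the limit.

\subsection{Definition and basic estimates}
Let $\tau_0=s_0$ and $\tau_{n+2}=\tau_n+N_n^{-\kappa}$, so that $\tau_n\uparrow\tau_\infty<s_0+1$. Fix a smooth $\Gamma$-invariant function $u_0>-1$ that has mean zero in $y$ and is supported in some $\G(s)$.

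The data of an approximate solution of even level $n$ are functions $q_1,\dots,q_n$ (the ripples), a function $U=u_0+u_2+\dots+u_n$ (the pattern), and a smooth field $\Phi$ on $[\tau_n,s_{n+1}]\times\R^d$. We require the following, where the frequencies of $q_j$ and $u_j$ are understood at level $j$.
\begin{enumerate}[label=(H\arabic*)]
\item $q_j$ is $\hh_j$-invariant and supported in $\G(N_j^\kappa)$. It has frequency $N_j^{1+\kappa}$, and $|q_j|\leq N_j^{-p/2}$.
\item For $j\geq2$, $u_j$ has mean zero in $y$ and is supported in $\G(N_j^\kappa)$. It has frequency $N_j^{2.8}$ in $x$ and $N_j^{1.01}$ in $y$, and $|u_j|\leq N_j^{-p/40}$.
\end{enumerate}
Define diffeomorphisms and potentials by
\begin{gather*}
g_j^{-1}:y\mapsto y+q_j(x),\qquad h_j:=g_1\circ\dots\circ g_j,\\
\gamma e^{-W_j}:=(h_j)_\#\gamma,\qquad G_j:=M_{s_j}^{-1}g_jM_{s_j}.
\end{gather*}
Thus $(g_j)_\#\gamma=\gamma(1+\partial_yq_j)$, and $G_j^{-1}$ shifts $y$ by $q_j\circ M_{s_j}$.

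The \emph{ideal velocity} is $\beta_\tau:=(h_j)_*m_\tau$ for $\tau\in[s_j,s_{j+1}]$. It preserves $\gamma e^{-W_j}$. For $\tau\in[s_j-1,s_j+2]$, the field $m_\tau$ is a rigid rotation along $e_j$ near $\supp q_j$, so it commutes with $g_j$. Hence $\beta_\tau=(h_{j-1})_*m_\tau=(h_j)_*m_\tau$ at these times. It follows that $\beta$ is smooth in $\tau$, and that $\beta_\tau$ and its time derivatives satisfy the hypothesis of (K3) with $R=R(\tau)$. With a smooth partition of unity $\sum_l\chi_0(\cdot-l)=1$, $\supp\chi_0\subset(-1,1)$, put
\[
\bar\Phi_\tau:=-a(\tau)\sum_{l\in\mathbb N}\chi_0(R(\tau)-l)\,\mathcal T_l\beta_\tau.
\]
All derivatives of $\bar\Phi$ are $O(e^{-cR^2})$. The field $-a^{-1}\K\bar\Phi-\beta$ is $O(R^{-\infty})$ in every Schwartz seminorm, and so are its time derivatives.

The velocity and the flow of the approximate solution are defined by
\begin{equation}\label{eq:flow}
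b:=-a^{-1}\K(\bar\Phi+\Phi),\qquad\partial_\tau X_\tau=b_\tau\circ X_\tau,\qquad X_{s_{n+1}}=h_nM_{s_{n+1}}.
\end{equation}
Let $F_\tau$ be the force of the density $(X_\tau)_\#(\gamma(1+U))$ in the potential $W_n$. Call a time $\tau$ \emph{late} if $R(\tau)\geq N^{\kappa/2}$. The remaining requirements are these.
\begin{enumerate}[label=(H\arabic*),start=3]
\item $\Phi$ vanishes for $\tau\geq s_n+1$, has spatial spectrum in $B_{4L_n}$, and has frequency $\Omega$ in $\tau$. At late times it is negligible outside $\G(2N^\kappa)$. For every Schwartz seminorm and every $l$,
\begin{equation}\label{eq:small}
[\partial_\tau^l(a^{-1}\K\Phi)]\lesssim e^{-cR(\tau)^2}\,\Omega^{\max(l-2,0)}.
\end{equation}
\item The \emph{error} $E:=P_{2L_n}F-\bar\Phi-\Phi$ satisfies $\eps_n:=\sup|E|+e^{-N}\leq N^{-p}$.
\end{enumerate}

\begin{lem}\label{lem:flow}
Assume (H1), (H2) and \eqref{eq:small}. Let $\Xi_\tau:=h_n^{-1}X_\tau$ and $H_\tau:=\Xi_\tau M_\tau^{-1}$.
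\begin{enumerate}[label=(E\arabic*)]
\item $H_\tau-\id$ and its derivatives of order at most $p'$ in $x$ and $2$ in $\tau$ are $O((\tau+|x|)^{-p'})$.
\item For $|x|\lesssim N^\kappa$, the maps $X$ and $\Xi$ have first derivatives $O(N^\kappa)$ in $y$ and $\tau$, frequency $N^{1.001}$ in $y$, and frequency $\Omega$ in $\tau$. If $\tau\leq2s_n$, they have Lipschitz constant $O(N^3)$ and frequency $N^{4.001}$ in $x$. Where $|x|\leq R(\tau)-\frac12$, they have Lipschitz constant $O(1)$ and frequency $N^{1.001}$ in $x'$.
\item At late times $\tau\in[s_j-1,s_{j+1}]$ we have $X_\tau=h_jM_\tau G_{j+1}\cdots G_n+\ngl$, and $F$ is negligible outside $\G(N^\kappa)$. For $\tau\geq s_n-1$, $P_{2L_n}F$ is negligible.
\item $F$ has frequency $N^C$ in $(\tau,x)$. For $1\leq L\leq2L_n$ and $l\geq1$,
\[
|\partial_\tau^lP_LF|\lesssim N^{3\kappa}L(L+N)\,\Omega^{l-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
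\step{Factorization and (E1).} On $[s_j,s_{j+1}]$ write $X_\tau=h_jM_\tau Z_\tau$. Then $Z_\tau$ follows the pullback of $b-\beta$ by $h_jM_\tau$, which is $O(N_j^{-\infty})$ in every Schwartz seminorm. It ends at $Z=\id$, and it jumps by $Z_{s_j-}=G_jZ_{s_j+}$. So $Z_\tau$ is a composition of maps $G_i$ and of flows of such fields, of levels $i\geq j$, with higher levels further inside. A factor of level $i$ differs from the identity by $O(N_i^{-p/3})$, in any fixed weighted $C^l$ norm once $p$ is large. Since $\tau\leq N_j^6$ and $H_\tau=(g_{j+1}\cdots g_n)^{-1}M_\tau Z_\tau M_\tau^{-1}$, this proves (E1).

\step{Estimate (E2).} Let $\phi$ range over the commutative group of rotations in $y$ and translations in $x'$, and put $Z^\phi=\phi^{-1}Z\phi$. This operation respects composition. On $\supp q_i$ the map $M_{s_i}$ is an isometry in $x'$ and commutes with rotations in $y$. Hence a factor $Z$ of level $i$ satisfies, at $\phi=\id$,
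\[
|\partial_\phi^l\nabla^{l'}(Z^\phi-\id)|\lesssim(N_i+|x|)^{-p/3}\,N_i^{(1+\kappa)l}\,(s_iN_i^{1+\kappa})^{l'}.
\]
Apply the chain rule from the inside out. In a $\phi$-derivative of a composition, each spatial derivative of the outer factor is multiplied by a $\phi$-derivative of the inner ones. The smallness of the latter absorbs the cost $s_iN_i^{1+\kappa}$. By induction,
\[
|\partial_\phi^lZ_\tau^\phi|\lesssim(N_j+|x|)^{-p/4}N^{(1+\kappa)l}\qquad(l\geq1).
\]
In the same way this smallness absorbs the derivatives of $M_\tau$. That map commutes with rotations in $y$ everywhere, and is an isometry in $x'$ at active points. The maps $h_j^{\pm1}$ have Lipschitz constant $O(1)$ and frequency $N^{1+\kappa}$. This proves the claims about $y$ and $x'$. The claims about $x$ follow because $Z_\tau$ has frequency $s_nN^{1+\kappa}$, and $M_\tau$ has Lipschitz constant and frequency $O(s_n)$. Those about $\tau$ follow from \eqref{eq:flow} and
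\begin{equation}\label{eq:b}
|\partial_\tau^l\nabla^{l'}b|\lesssim\big(1+\min(|x|,R)\big)\,\Omega^lN^{(1+2\kappa)l'}.
\end{equation}

\step{Estimate (E3).} At late times $b-\beta$ is negligible, which gives the formula for $X_\tau$. Outside $\G(N^\kappa)$ we then have $f=1+\ngl$ and $W_n=0$. For $X=h_nM_\tau$, the constant $1$ contributes nothing to \eqref{eq:weak}, because $X_\#\gamma=\gamma e^{-W_n}$. The contribution of $U$ is negligible by Lemma \ref{lem:mix} with $B=N^{2.8}$.

\step{Estimate (E4).} The first claim follows from the factorization. For the second, let $\vp$ in \eqref{eq:weak} be a translate of the kernel of $P_L$, times a unit vector. At late times we may cut $\vp$ off to $|x|\leq4N^\kappa$, by (E3). At other times $b$ decays rapidly outside $B_{N^\kappa}$. In both cases the relevant speeds are $O(N^\kappa)$. Differentiating \eqref{eq:weak} $l$ times gives
\[
-\int f\gamma\,(\partial_\tau+b\cdot\nabla)^l\big(\gamma^{-1}(\dive\vp-\nabla W_n\cdot\vp)\big)\dd x.
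\]
Here $f$ is bounded and $\|\nabla^{l'}\vp\|_{L^1}\lesssim L^{l'}$. By \eqref{eq:b}, each $b\cdot\nabla$ costs $N^{3\kappa}(L+N)\leq\Omega$ and each $\partial_\tau$ costs $\Omega$. The first derivative applied must be $b\cdot\nabla$.
\end{proof}

\begin{rem}\label{rem:time}
The proof of (E4) uses only time derivatives of $b$ of order less than $l$. It also works with $\Omega$ replaced by $N^{1.021}$, if \eqref{eq:small} holds with that value.
\end{rem}

\begin{prop}[inductive step]\label{prop:step}
Every approximate solution of level $n$ can be completed to one of level $n+2$, by adding $q_{n+1},q_{n+2},u_{n+2}$ and changing $\Phi$, in such a way that
\begin{gather*}
|q_{n+1}|+|q_{n+2}|\leq N^C\eps_n^{0.95},\qquad|u_{n+2}|\leq N^C\eps_n^{0.05},\\
\eps_{n+2}\leq N^C\eps_n^{1.9}+\ngl.
\end{gather*}
On $[\tau_{n+2},s_{n+1}]$, the velocity changes by $O(N^C\eps_n)+\ngl$ in every Schwartz seminorm.
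\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\step{Passing to the limit.} The choice $U=u_0$, $\Phi=0$ is an approximate solution of level $0$, because its error is negligible by (E3). We iterate Proposition \ref{prop:step}. Write $\eps_n=N_n^{-p_n}$. For every $K$ and all large $n$ we have $p_{n+2}\geq\min(1.02\,p_n,K)$, so $p_n\to\infty$. Hence $q_j$, $u_j$ and the changes of the velocity are $O(N_j^{-\infty})$ in every Schwartz seminorm.

It follows that $h_n-\id$, $W_n$ and $U$ converge in the Schwartz space. So do $b_\tau$, $H_\tau-\id$ and $F_\tau$, locally uniformly in $\tau\geq\tau_\infty$. We denote the limits by $h,W,U,b,H,F$, and put
\[
X_\tau=hH_\tau M_\tau,\qquad\rho_\infty=h_\#\gamma=\gamma e^{-W},\qquad\rho_\tau=(X_\tau)_\#(\gamma(1+U)).
\]
These are probability densities, since $U>-1$ has mean zero in $y$. At each level $ab=-\K(P_{2L_n}F-E)$, so in the limit $ab=-\K F$. In the time $t=\int_{\tau_\infty}^\tau a^{-1}$, which runs over $[0,\infty)$, the density therefore solves \eqref{eq:svgd}. It is smooth in $x$, and hence in $t$ by the equation.

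\step{Long time behaviour.} By (E1), the function $\mathcal J_\tau:=\big(\frac{\gamma\circ H_\tau}{\gamma}\det\nabla H_\tau\big)\circ M_\tau$ equals $1+O(\tau^{1-p'})$. We have $(\rho_\tau/\rho_\infty)\circ X_\tau=(1+U)/\mathcal J_\tau$, which gives (i). For $\vp\in C_c^\infty(\R^d)$, the integration by parts of Lemma \ref{lem:mix} and a density argument show that $\int U\,\vp(hM_\tau)\gamma\dd x\to0$. Since $H_\tau\to\id$, this gives (ii).

For $\phi(s)=s\ln s$ and for $\phi(s)=|s-1|$ we get, uniformly in $\tau$,
\begin{equation}\label{eq:final}
\int\phi\Big(\frac{\rho_\tau}{\rho_\infty}\Big)\rho_\infty=\int\phi\Big(\frac{1+U}{\mathcal J_\tau}\Big)\mathcal J_\tau\gamma=\int\phi(1+u_0)\,\gamma+O(N_0^{-p'}).
\end{equation}
This gives (iii) if $u_0\neq0$ and $N_0$ is large. By (H1), also $\|W\|_{C^m}\leq\delta$.

\step{Choice of $u_0$.} For (B), let $u_0$ be a cutoff function of the radii $|x^i|$, equal to $1$ on most of the Gaussian mass, times a $\pi$-periodic function of $y$ with mean zero that is close to $-1$ on most of the circle. Then $\int|u_0|\gamma$ is as close to $2$ as we like.

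For (A), replace $u_0$ by $N_0^{-K}u_0$. This is allowed, because the construction uses only upper bounds on $u_0$ and its support. Since $\tau_\infty\leq N_0^3+1$, the initial ratio is within $O(N_0^{Cm-K})$ of $1$ in $C^m$, once $p'$ is large in terms of $K$ and $m$. The main terms in \eqref{eq:final} are $\gtrsim N_0^{-2K}$. It remains to take $K>Cm$ and $p'>2K$.
\end{proof}

\section{Proof of the Inductive Step}\label{sec:step}

In this section we prove Proposition \ref{prop:step}. We write $\eps=\eps_n$.

A new ripple can cancel the error only where the clock runs. It can also supply only a force that does no net work on a particle which was initially at rest. In Section \ref{sec:prep} we bring the error into this form by a small change of the velocity. In Sections \ref{sec:nodes} and \ref{sec:ripples} we place small masses on finitely many trajectories and prescribe the gradient of the new ripples along them. In Section \ref{sec:error} we compute the new force at low frequencies. Its high frequencies are invisible, and in Section \ref{sec:end} we move them into $\Phi$.

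\subsection{Preparing the error}\label{sec:prep}
We use the cutoffs
\begin{gather*}
\vartheta=\chi(\tau-s_n-1),\qquad\psi=\chi(R(\tau)N^{-\kappa/2}-1),\\
\chi_1=\chi(|x|-R(\tau)+4),\qquad\chi_2=\chi(|x|-R(\tau)+2).
\end{gather*}
Note that $\psi=1$ unless $\tau$ is late. Let $\zeta$ have frequency $N^\kappa$, be equal to $1$ on $\G(2N^\kappa)$, and be supported in $\G(4N^\kappa)$. Let $\tilde\zeta(x)=\prod_{i=0}^6\varsigma(N^\kappa x^i_1)$, where $\varsigma$ is smooth, even and $1$-periodic, has mean $1$, and vanishes near $0$. With $\ell=N^{0.9\kappa}$, define for a field $g(\tau,x)$
\begin{align*}
\mathcal Cg&:=\vartheta\chi_1\big(\psi\tilde\zeta P_\ell g+(1-\psi)\zeta g\big),\\
\NN_0g&:=\vartheta\psi\,(g-\chi_1\tilde\zeta P_\ell g)+\vartheta(1-\psi)(1-\chi_1)g.
\end{align*}
Then $\mathcal Cg$ is supported in $\G(CN^\kappa)$, and
\begin{equation}\label{eq:rest}
g-\mathcal Cg-\NN_0g=(1-\vartheta)g+\vartheta\chi_1(1-\psi)(1-\zeta)g.
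\end{equation}

For a field $Y(\tau,x)$ define $Y^\sharp$ by $\gamma Y^\sharp=(X_\tau)_\#(\gamma Y)$, componentwise. Given $g$, let $Y_0$ be the field with $Y_0^\sharp=\mathcal Cg$. With $\tilde m=(m_\tau/|m_\tau|^2)\circ M_\tau$, put
\[
Y_1:=-\mathcal W\,\partial_\tau\chi_2\,\tilde m,\qquad
\mathcal W(x):=\frac{\int Y_0\cdot\partial_\tau X\dd\tau}{1+\int\partial_\tau\chi_2\,(\tilde m\cdot\partial_\tau X-1)\dd\tau}.
\]
Where $\partial_\tau\chi_2\neq0$, the field $m_\tau$ is a rotation in one quaternionic block. So $\tilde m$ is uniformly locally integrable there, and $\tilde m\cdot\partial_\tau X$ is close to $1$ by (E1) and equivariance. If $|x|\geq R_0-1$, then $\int\partial_\tau\chi_2\dd\tau=1$ wherever $\mathcal W\neq0$. Hence $Y:=Y_0+Y_1$ satisfies
\begin{equation}\label{eq:work}
\int Y\cdot\partial_\tau X\dd\tau=0\qquad\text{for }|x|\geq R_0-1.
\end{equation}
Finally, we define the linear operator $\NN g:=\NN_0g-Y_1^\sharp$.

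\begin{lem}\label{lem:prep}
There is a field $E'$ with $|E'|\leq N^C\eps$ such that the following holds. Let $\Phi'=\Phi+\NN E'$, and let $X'$ and $F'$ be the corresponding flow and force. Then $\Phi'$ satisfies \eqref{eq:small}, we have $|X'-X|\leq N^C\eps$, and
\begin{equation}\label{eq:prep}
P_{2L_n}F'-\bar\Phi-\Phi'=Y^\sharp+\ngl,
\end{equation}
where $Y$ is built from $g=E'$. The field $Y$ is supported where $\tau\leq s_n+2$, $x\in\G(CN^\kappa)$ and $|x|\leq R(\tau)-1$. It satisfies $|Y|\leq N^C\eps$, and it has frequency $N^{1.04}$ in $(\tau,x')$ and $N^{4.04}$ in $x$.
\end{lem}

\begin{proof}
\step{A fixed point.} We have
\begin{equation}\label{eq:split}
g-\chi_1\tilde\zeta P_\ell g=(1-P_\ell)g+(1-\tilde\zeta)P_\ell g+(1-\chi_1)\tilde\zeta P_\ell g.
\end{equation}
The first two terms have no spectrum in $B_\ell$, and $\ell\geq R^{1.001}$ where $\psi\neq0$. All other terms of $\NN g$ vanish on $B_{R-5}$. So (K1) and (K2) give
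\begin{equation}\label{eq:N}
[a^{-1}\K\NN g]\lesssim e^{-2cR^2}\big(\sup|g|+\sup|\mathcal W|\big).
\end{equation}
We always have $|\mathcal W|\leq N^C\sup|g|$. If $|g|\leq e^{-R(\tau)/3}$, then $|\mathcal W|\lesssim1$, because $\tau\leq R^6$.

For a fixed large $C_0$, consider equivariant fields $v$ in the unit ball of the norm
\[
\|v\|=\sup_{\tau,x}e^{R(\tau)}(1+|x|)^{C_0}\sum_{l\leq3}|\nabla^lv|.
\]
Let $F[v]$ be the force obtained when $b$ is replaced by $b+v$ in \eqref{eq:flow}. In the factorization of Lemma \ref{lem:flow}, $v$ enters through its pullback by $h_jM_\tau$, integrated over later times. The pullback costs only a fixed power of $\tau+|x|$. Hence the maps $Z_\tau$ for $v_1$ and $v_2$ differ by $O(e^{-R/2}\|v_1-v_2\|)$ in a weighted $C^2$ norm. Since $U$ and $W_n$ are bounded in $C^2$,
\[
|F[v_1]-F[v_2]|\lesssim e^{-R(\tau)/3}\|v_1-v_2\|.
\]
As $R\geq R_0$ is large, \eqref{eq:N} shows that
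\[
v\mapsto-a^{-1}\K\NN E',\qquad E':=E+P_{2L_n}(F[v]-F),
\]
is a contraction. At its fixed point, $|E'|\leq N^C\eps$ and $[v]\lesssim N^C\eps\,e^{-2cR^2}$. Moreover $F'=F[v]$.

\step{Time derivatives.} We show $[\partial_\tau^lv]\lesssim e^{-cR^2}\Omega^l$ by induction on $l$. By (E4) and (H3), $E$ has frequency $\Omega$ in $\tau$. As $E$ is small, $|\partial_\tau^lE|\lesssim\Omega^l$. If the claim holds for orders below $l$, then (E4) applies to $F'$ at order $l$, by Remark \ref{rem:time}. It gives
\[
|\partial_\tau^lP_\ell E'|\lesssim\Omega^l,\qquad|\partial_\tau^lE'|\lesssim N^2\Omega^l.
\]
By \eqref{eq:split}, the second bound is needed only for $(1-P_\ell)E'$ and at late times. In both cases Lemma \ref{lem:kernel} supplies a negligible factor, which absorbs $N^2$. In the remaining term $\K Y_1^\sharp=\int k(\cdot-X_\tau x)Y_1\gamma\dd x$, the factor $\mathcal W$ does not depend on $\tau$, and (E2) applies. This closes the induction. Interpolating with $|E'|\leq N^{C-p}$ gives \eqref{eq:small} for $\NN E'$, with an extra factor $N^{-1}$.

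\step{Conclusion.} The left-hand side of \eqref{eq:prep} is $E'-\NN E'$. It differs from $Y^\sharp$ by the expression \eqref{eq:rest} with $g=E'$. At late times $v$ is negligible, and hence so is $E'-E$. By (E3) and (H3), $E$ is negligible for $\tau\geq s_n+1$, and also outside $\G(2N^\kappa)$ at late times. This proves \eqref{eq:prep}. The frequency bounds on $Y$ follow from (E2), since $E'$ has frequency $4L_n$ in $x$ and $\Omega$ in $\tau$.
\end{proof}

\subsection{Choosing the trajectories}\label{sec:nodes}
Let $\eta=N^{-1.6}$, and let $\G_*=\G(CN^\kappa)$ contain the support of $Y$. Let $O(x)$ be the orbit of $x$ under rotations in $y$. For $\tau>s_{n+1}$ we set $H_\tau=\id$ and $\Xi_\tau=M_\tau$. From now on $i\in\{n+1,n+2\}$. The next lemma is where we need $d\geq60$.

\begin{lem}\label{lem:nodes}
There are at most $N^C$ points $x_\nu\in\G_*$ and weights $\mu_\nu\in(0,1]$ with the following properties.
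\begin{enumerate}[label=(N\arabic*)]
\item If $g$ is supported in $\G_*$ and has frequency $N^{1.05}$ in $x'$ and $N^{4.05}$ in $x$, then $\sum\mu_\nu g(x_\nu)=\int g\dd x+\ngl$.
\item If $\nu\neq\nu'$ and $\tau,\tau'\in[\tau_n,s_{n+2}]$, then $\dist\big(\Xi_\tau O(x_\nu),\hh_i\,\Xi_{\tau'}O(x_{\nu'})\big)\geq10\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from the lattice with mesh $N^{-4.1}$ in $x^0$ and $N^{-1.1}$ in $x'$. We move each point in the variable $x'$ by at most $c_dN^{-1.1}$. After rescaling, Lemma \ref{lem:quad} gives (N1) for any such choice. We choose the points in $B_{2CN^\kappa}$ one after another so that (N2) holds.

For $x$ in this ball, every point of $\Xi_\tau O(x)$ is the image of $x$ under $H_\tau$ composed with $\mathsf C(\tau,|x|)$ and a rotation in $y$. These maps have Lipschitz constant at most $N^{0.1}$ with respect to their three parameters. The parameter $|x|$ matters only for $\tau\leq N^{0.1}$. We discretize the parameters with mesh $N^{-1.7}$. Since $s_{n+2}=N^{5.4}$, this leaves $O(N^{8.8})$ maps. Likewise we keep $O(N^{1.7})$ elements of $\hh_i$.

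So (N2) can fail only if $|x_\nu-Sx_{\nu'}|\lesssim\eta$ for one of $O(N^{19.3})$ maps $S$, each bi-Lipschitz with constant $2$. For given $\nu$ and $S$, only $O(N^6)$ indices $\nu'$ have $Sx_{\nu'}$ within $O(N^{-1.1})$ of the $\nu$-th lattice point. Each of them excludes a fraction $O((\eta N^{1.1})^{d-2})$ of the possible positions of $x_\nu$. The total excluded fraction is $O(N^{25.3-(d-2)/2})<1$.
\end{proof}

We discard the points for which $Y(\cdot,x_\nu)\equiv0$.

\subsection{The new ripples and the new pattern}\label{sec:ripples}
Let $\alpha=\eps^{0.05}$.

\step{Data along one trajectory.} Fix $\nu$, and put
\[
\xi(\tau)=\Xi_\tau x_\nu,\qquad J(\tau)=\alpha^{-1}\nabla h_n(\xi(\tau))^{\mathsf T}Y(\tau,x_\nu).
\]
Thus $\alpha J\cdot\xi'=Y\cdot\partial_\tau X$. An $\hh_i$-invariant ripple exerts no force along $e_i$, so we split $J$ into two parts. Let $\varpi(\tau)$ be a smooth multiple of the rotation field in the block $x^3$, supported in $[s_n+3,s_n+4]$, with $\int\varpi\cdot\xi'=1$. Let $J_{n+1}$ be the component of $J$ in the block of $e_{n+2}$, plus the multiple of $\varpi$ that makes $\int J_{n+1}\cdot\xi'=0$. Put $J_{n+2}=J-J_{n+1}$. Then $J_i$ has no component in the block of $e_i$. Define
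\[
\mathcal E_i(\tau)=-\int_\tau^\infty J_i\cdot\xi'.
\]
By \eqref{eq:work}, $\mathcal E_i$ and $J_i$ vanish unless $R(\tau)\geq|x_\nu|+1$ and $\tau\leq s_n+4$.

We multiply $\mathcal E_i$ and $J_i$ by a cutoff that vanishes for $\tau\leq\tau_n+N^{-\kappa}/8$ and equals $1$ for $\tau\geq\tau_n+N^{-\kappa}/4$. We then mollify $\xi$, $\mathcal E_i$ and $J_i$ at frequency $N^{1.1}$ with range $N^{-1}$, keeping their names. This changes $\xi$, $\alpha\mathcal E_i$ and $\alpha J_i$ negligibly. From now on we consider only times $\tau\geq\tau_n+N^{-\kappa}/2$ when we compute forces.

\step{The tube.} Consider the part of $\xi$ with $\tau(x_\nu)\leq\tau\leq s_n+6$. By (E1) and equivariance, $z(\xi(\tau))$ differs from $z(M_\tau x_\nu)$ by $O((\tau+|x_\nu|)^{2-p'})$ in $C^2$, so Lemma \ref{lem:clock} holds for it too. Its projection to $\hh_i\backslash\mathbb G$ is thus an embedded curve with bounded acceleration and speed $\gtrsim1/\ln N$. Distant parts of it are separated by $\gtrsim N^{-1.5}\gg N^\kappa\eta$.

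For $x$ within $5\eta$ of $\hh_i\xi$, and away from the ends of the curve, let $(\theta,T)\in\hh_i\times\R$ minimize the distance between $z(\theta^{-1}x)$ and $z(\xi(T))$. The sign on the block $x^0$ is chosen so that $\theta^{-1}x$ is close to $\xi(T)$. The functions $\theta$ and $T$ are smooth, and locally they depend on $z(x)$ only. By the implicit function theorem, their derivatives of order $l\geq1$ are $O(N^{3\kappa+1.11(l-1)})$. The angle $y(\xi(\tau))$ has speed $O(A'+1/\tau)$, so (S1) gives
\begin{equation}\label{eq:slope}
|\nabla_z\,y(\xi(T))|\lesssim1.
\end{equation}
Put $D=\theta^{-1}x-\xi(T)$ and $\Theta=y(\theta^{-1}x)-y(\xi(T))$, the latter taken close to $0$. Define
\begin{align*}
\mathcal A&=\big(\mathcal E_i(T)+J_i(T)\cdot D\big)\,\chi(|D|/\eta-1),\\
q_{i,\nu}&=N_i^{-1}\sin(N_i\Theta)\big(\mathcal A-\tfrac12\Theta\,\partial_y\mathcal A\big).
\end{align*}
The data vanish near the ends of the curve, so $q_{i,\nu}$ extends by zero to a smooth $\hh_i$-invariant function. We set
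\[
q_i=\sum_\nu q_{i,\nu},\qquad w_i=\partial_yq_i,\qquad w=w_{n+1}+w_{n+2}.
\]
By (N2), different $\nu$ have disjoint supports. The amplitude $\mathcal A$ has frequency $N^{1.61}$, and $|\nabla\Theta|\lesssim N^\kappa$ by \eqref{eq:slope}. Therefore
\begin{equation}\label{eq:q}
|\nabla^lq_i|\leq C_lN^C\eps^{0.95}N_i^{(1+\kappa)l},
\end{equation}
and (H1) holds. Because of the mollification, the constants $C_l$ depend only on bounds of a fixed order for the old data. So they are independent of $n$.

\begin{lem}\label{lem:ripple}
The ripples have the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item For $\tau\leq s_n+6$ and all $\nu$,
\[
\alpha\nabla(w\circ h_n^{-1})(X'_\tau x_\nu)=Y(\tau,x_\nu)+O(N^C\eps^2)+\ngl.
\]
\item Let $\Xi$ be $h_n^{-1}X'_\tau$ or $M_\tau$. Let $g$ be $q_i$ or a component of $\nabla w_i$. If $\Psi$ has frequency $N^{-0.05}N_i$ in $y$, then the integral of $(g\circ\Xi)\Psi$ over any circle $O(x)$ is negligible.
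\end{enumerate}
\end{lem}

\begin{proof}
Since $\partial_y\Theta=1$, the function $w_i-\mathcal A$ vanishes to second order on $\{\Theta=0\}$. Since $J_i\cdot e_i\xi=0$, on the curve we get
\[
\nabla w_i(\xi)=J_i+(\mathcal E_i'-J_i\cdot\xi')\nabla T.
\]
The last term is negligible after multiplication by $\alpha$. At times outside the support of the data, the trajectory stays out of its own tube by (S2) and (S3). It stays out of the other tubes by (N2). This gives (R1) with $X$ in place of $X'$. It remains to use $|X'-X|\leq N^C\eps$ and \eqref{eq:q}.

For (R2), note that on each tube $g$ is a sum of terms $e^{\pm\mathrm iN_i\Theta}$ times amplitudes of frequency $N^{1.61}$. The map $M_\tau$ commutes with rotations in $y$. By (E1) and equivariance, $\partial_y(y\circ\Xi)$ is close to $1$ and $\partial_y(z\circ\Xi)$ is close to $0$. Hence $\partial_y(\Theta\circ\Xi)\geq1/2$, by \eqref{eq:slope}. By (E2), the derivative of order $l$ of this phase is $O(N^{1.12(l-1)})$, and the amplitudes have frequency $N^{1.62}$ in $y$. Each integration by parts in $y$ gains a factor $N^{-0.05}$.
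\end{proof}

\step{The pattern.} Let $S$ be mollification in $x$ at frequency $N^5$ with range $N^{-4}$. Let $Q_L$ be the analogue of $P_L$ for Fourier series in $y$. We define $u=u_{n+2}$ as the $\Gamma$-average of
\[
\alpha\,\big(Q_{N_{n+2}^{1.01}}-Q_{N^{1.5}}\big)\,S\sum_\nu\mu_\nu\delta_{x_\nu}.
\]
Then $|u|\leq N^C\alpha$, and (H2) holds because $N^5\leq N_{n+2}^{2.8}$. The support of $u$ lies within $N^{-4}$ of the circles $\Gamma O(x_\nu)$, and $M_\tau$ stretches it only along these circles. So (N2) and (S2) give
\begin{equation}\label{eq:miss}
\dist\big(M_\tau(\supp u),\supp q_i\big)\geq\eta\qquad\text{for }s_n+6\leq\tau\leq s_{n+2}.
\end{equation}
In particular, $G_{n+1}$ and $G_{n+2}$ are the identity on $\supp u$.

\subsection{The new force at low frequencies}\label{sec:error}
Let $X''$ and $F''$ be the flow and the force of level $n+2$ built from the new ripples, the pattern $U+u$, and the field $\Phi'$ extended by zero. Lemma \ref{lem:flow} applies to them. We write $\approx$ for equality up to $O(N^C\eps^{1.9})+\ngl$.

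\begin{lem}\label{lem:force}
We have $P_L(F''-\bar\Phi-\Phi')\approx0$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\tau\leq s_{n+1}$ and $L=L_n$;
\item $s_{n+1}-1\leq\tau\leq s_{n+2}$ and $L=L_{n+1}$;
\item $\tau\geq s_{n+2}-1$ and $L=2L_{n+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vp$ be a translate of the kernel of $P_L$, times a unit vector.

\step{Case (a).} The flows $X''$ and $X'$ have the same velocity up to time $s_{n+1}$. By (E3), $X''_\tau=X'_\tau G_{n+1}G_{n+2}+\ngl$. By \eqref{eq:q}, $W_{n+2}\approx W_n-w\circ h_n^{-1}$ in $C^1$. Let $\Psi$ be the function in \eqref{eq:weak} for $X'_\tau$ and $W_n$, and put
\[
\Lambda=\frac{\gamma}{\gamma\circ X'_\tau}\,\big(\nabla(w\circ h_n^{-1})\cdot\vp\big)\circ X'_\tau.
\]
The function in \eqref{eq:weak} for $X''_\tau$ and $W_{n+2}$ is $\approx(\Psi+\Lambda)\circ G_{n+1}G_{n+2}$. We expand to first order in $q_i$, and use that $G_i=\id$ on $\supp u$. This gives
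\begin{equation}\label{eq:expand}
\begin{split}
\int(F''-F')\cdot\vp\approx{}&-\int u\Psi-\int(1+U)\Lambda\\
&+\sum_i\int(1+U)(q_i\circ M_{s_i})\,\partial_y\Psi-\int u\Lambda.
\end{split}
\end{equation}
By (H2) and (E2), $U$ and $\Psi$ have frequency $N^{1.03}$ in $y$. The first integral is negligible, because $u$ has no Fourier modes in $y$ below $N^{1.5}$. The second and third terms are negligible by (R2).

The last integral is the force that we have designed. For $\tau\geq s_n+6$ it vanishes by \eqref{eq:miss}, and so does $Y$. For $\tau\leq s_n+6$, (E2) and \eqref{eq:q} show that $\Lambda$ has frequency $N^{4.9}$ in $x$ and $N_{n+2}^{1.001}$ in $y$. Also $Q_{N^{1.5}}\Lambda$ is negligible by (R2). So $u$ acts on $\Lambda$ as a sum of point masses. By (R1) and (N1),
\[
\int u\Lambda\approx\sum_\nu\mu_\nu\Big(\frac{\gamma}{\gamma\circ X_\tau}\,Y\cdot\vp\circ X_\tau\Big)(x_\nu)\approx\int Y^\sharp\cdot\vp.
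\]
The average over $\Gamma$ does not affect the result, since $Y^\sharp$ is equivariant. Thus $P_L(F''-F')\approx-P_LY^\sharp$. Applying $P_L$ to \eqref{eq:prep} and adding proves (a).

\step{Cases (b) and (c).} Here $\Phi'=0$ and $\bar\Phi$ is negligible. In case (b), $X''_\tau=h_{n+1}M_\tau G_{n+2}+\ngl$. We compare with the flow $h_{n+1}M_\tau$, the potential $W_{n+1}$ and the pattern $U+u$. Their force is negligible when tested against $\vp$, by Lemma \ref{lem:mix} with $B=N^5$ and $\tau\geq N^{5.1}-1$. The difference is given by the last three terms of \eqref{eq:expand}, with $h_{n+1}$ in place of $h_n$ and with $i=n+2$ only. The last of them vanishes by \eqref{eq:miss}. The other two are negligible by (R2), since $N^\kappa L_{n+1}\ll N^{1.75}$. Case (c) is (E3) at level $n+2$.
\end{proof}

\subsection{Absorbing the high frequencies}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:step}]
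Let $\psi_1+\psi_2+\psi_3=1$ be a partition of unity in $\tau$, with bounded derivatives, subordinate to the three cases of Lemma \ref{lem:force}. With $\hat F=P_{2L_{n+2}}F''$, put
\begin{equation}\label{eq:Phi2}
\Phi''=\Phi'+\psi_1(1-P_{L_n})(\hat F-\Phi')+\psi_2(1-P_{L_{n+1}})(\hat F-\Phi').
\end{equation}
All derivatives of $\bar\Phi$ are bounded, so $P_L\bar\Phi\approx\bar\Phi$ for $L\geq L_n$. Lemma \ref{lem:force} therefore gives
\begin{equation}\label{eq:almost}
\hat F-\bar\Phi-\Phi''\approx0.
\end{equation}
Since $\Phi'=0$ where $\psi_1\neq1$, we can also write
\[
\Phi''=P_{L_n}\Phi'+\psi_1(1-P_{L_n})\hat F+\psi_2(1-P_{L_{n+1}})\hat F.
\]
So $\Phi''$ has spectrum in $B_{4L_{n+2}}$ and vanishes for $\tau\geq s_{n+2}$. It has frequency $N_{n+2}^{1.021}$ in $\tau$. For $\hat F$ this is Remark \ref{rem:time}. For $P_{L_n}\Phi'$ it follows from the proof of Lemma \ref{lem:prep}, where we write $P_{L_n}Y_1^\sharp$ as an integral along $X_\tau$.

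Let $S'$ be mollification in $\tau$ at frequency $\Omega_{n+2}$ with range $N_{n+2}^{-1.025}$. The new field is
\[
\Phi^{\rm new}:=\Phi+S'(\Phi''-\Phi)=\Phi''+\ngl,\qquad\tau\geq\tau_{n+2}.
\]

\step{Property (H3).} The statements on support, spectrum and frequency follow from the above. The function $R$ changes by less than $1$ over the range of $S'$. By \eqref{eq:Phi2}, $\Phi''-\Phi$ is the sum of $\NN E'$ and two terms of size at most $N^C$ to which (K2) applies. As in \eqref{eq:N}, we obtain
\[
[\partial_\tau^l(a^{-1}\K(\Phi^{\rm new}-\Phi))]\lesssim e^{-cR^2}\big(N^C\eps+\ngl\big)\,\Omega_{n+2}^l.
\]
The time derivatives fall on $a^{-1}$ and on the mollifier, so the constants do not depend on $n$. These increments are summable over the levels, which gives \eqref{eq:small} and the bound on the change of the velocity.

At times that are late at level $n+2$, the force $F''$ is negligible outside $\G(N_{n+2}^\kappa)$, and $\Phi'$ is negligible outside $\G(CN^\kappa)$. Hence $\Phi^{\rm new}$ is negligible outside $\G(2N_{n+2}^\kappa)$. A given time is late at only a bounded number of levels, so the constants stay bounded.

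\step{Property (H4).} The new velocity differs from that of $X''$ by two kinds of terms. Those to which (K2) applies are negligible. The other one is $a^{-1}S'(av)-v$, with $v$ from the proof of Lemma \ref{lem:prep}. At times that are late at level $n$, it is negligible because of the factor $e^{-cR^2}$. At other times it is negligible because $v$ has frequency $\Omega$ and $|a^{(l)}|\lesssim N^{2\kappa l}a$. So the new force is $F''+\ngl$, and \eqref{eq:almost} gives $\eps_{n+2}\leq N^C\eps^{1.9}+\ngl$. Since $1.9>1.8$, this is at most $N_{n+2}^{-p}$ for $p$ and then $N_0$ large.
\end{proof}

\appendix

\section{Estimates on the Gaussian kernel}\label{app:kernel}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
\step{Properties (K1) and (K2).} These hold for any $\lambda<1$. For (K1), use $(1+|x|)^l|\nabla^{l'}k(x-\tilde x)|\lesssim(1+|\tilde x|)^l$ and the decay of $\gamma$ outside $B_{R-7}$. For (K2), completing the square gives
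\[
\K g(x)=e^{-|x|^2/(2+2\sigma^2)}\,(k_1*g)\Big(\frac{x}{1+\sigma^2}\Big)
\]
with another Gaussian $k_1$. We may replace $k_1$ by $(1-P_{L/2})k_1$, whose $W^{l,1}$ norms are $O(e^{-c'L^2})$ for some $c'>0$.

\step{Inverting the convolution.} Let $\Delta_*$ be the discrete Laplacian with mesh $R^{-\ln R}$. Its symbol is $-s(\xi)$, where $0\leq s(\xi)\leq|\xi|^2$. Put
\[
g=\Big(\int k\Big)^{-1}\sum_{l\leq R^{1.995}}\frac1{l!}\Big(-\frac{\sigma^2}2\Delta_*\Big)^l\beta.
\]
The map $\beta\mapsto k*g$ is a Fourier multiplier with values in $[0,1]$, equal to $1+O(R^{-\infty})$ for $|\xi|\leq R^{0.996}$. So $k*g-\beta$ is $O(R^{-\infty})$ in every Sobolev norm. The function $g$ is supported in $B_{R+4}$, and its $C^l$ norms are $e^{o(R^2)}$.

\step{Moving the support inwards.} Let $\epsilon>0$ be small, $D=\lceil C_1\epsilon^2R^2\rceil$, and $t_j=1-\epsilon(1+j/D)$ for $0\leq j<D$. Let $c_j$ be the coefficients of Lagrange extrapolation from the nodes $t_j$ to $t=1$. Then $\sum|c_j|\leq C^D$. For $|\tilde x|\leq R+4$, the $D$-th derivative of $t\mapsto\nabla^lk(x-t\tilde x)$ is at most $C_l(CR\sqrt D)^D$. So the extrapolation error is at most $C_l(C\epsilon R/\sqrt D)^D\leq C_l2^{-D}$, if $C_1=C_1(\sigma)$ is large.

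Hence $\tilde g:=\sum_jc_jt_j^{-d}g(\cdot/t_j)$ satisfies $k*\tilde g=k*g+O(2^{-D}e^{o(R^2)})$ in every $C^l$. For small $\epsilon$, both convolutions have Gaussian decay outside $B_{2R}$, so the error is $O(R^{-\infty})$ in every Schwartz seminorm. We set $\mathcal T_R\beta=\tilde g/\gamma$. Since $\tilde g$ is supported in $B_{(1-\epsilon)(R+4)}$,
\[
\|\mathcal T_R\beta\|_{C^l}\leq\exp\big(\tfrac12(1-\epsilon)^2R^2+C\epsilon^2R^2+o(R^2)\big).
\]
This gives (K3) with $\lambda=1-\epsilon$, for $\epsilon$ small.
\end{proof}

\section{Quadrature on a perturbed lattice}\label{app:quad}

The following is a version of the classical perturbation argument of Paley and Wiener \cite{PW}.

\begin{lem}\label{lem:quad}
There is $c_d>0$ with the following property. If $|x_\nu-\nu|\leq c_d$ for all $\nu\in\mathbb Z^d$, then there are weights $\mu_\nu\in[\frac12,2]$ such that $\sum_\nu\mu_\nu g(x_\nu)=\int g$ for every Schwartz function $g$ with spectrum in $B_2$.
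\end{lem}

\begin{proof}
Let $\phi$ be a real Schwartz function such that $\hat\phi=1$ on $[-2,2]^d$, $\supp\hat\phi\subset[-4,4]^d$, and the translates of $\hat\phi$ by $2\pi\mathbb Z^d$ sum to $1$. By Poisson summation, $\phi(\nu)=\delta_{0\nu}$, $g=\sum_\nu g(\nu)\phi(\cdot-\nu)$ and $\int g=\sum_\nu g(\nu)$. For small $c_d$, the matrix $\mathsf A=(\phi(x_\nu-\nu'))_{\nu,\nu'}$ is within $1/4$ of the identity on $\ell^1$. Take $\mu=(\mathsf A^{\mathsf T})^{-1}\mathbf 1$.
\end{proof}

\end{document}
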